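\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ve{\varepsilon}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Bernstein--Durrmeyer operators]
{Almost everywhere convergence of Bernstein--Durrmeyer operators with respect to an arbitrary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the Bernstein--Durrmeyer operators formed with an arbitrary finite measure on the $d$-dimensional simplex, a maximal inequality is proved, and almost everywhere convergence is deduced for functions in $L(\log\log L)^{3/2}$. If $d\ge4$, no larger Orlicz class has this property. Integrability alone suffices for every measure if and only if $d=1$, and the critical power of $\log\log L$ is one if $d=2$. For lacunary sequences of degrees the exact class is $L\log\log L$ for all $d\ge2$.
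\end{abstract}

\maketitle

\section{Introduction}

Let $T^d=\{x\in\RR^{d+1}: x_j\ge0,\ x_0+\dots+x_d=1\}$ be the simplex of dimension $d$, written in barycentric coordinates, and let
$$
 B_\alpha(x)=\frac{n!}{\alpha_0!\cdots\alpha_d!}\,x_0^{\alpha_0}\cdots x_d^{\alpha_d},
 \qquad \alpha\in\NN_0^{d+1},\quad |\alpha|=\alpha_0+\dots+\alpha_d=n,
$$
be the Bernstein basis of degree $n$. Given a nonzero finite positive Borel measure $\rho$ on $T^d$, the Bernstein--Durrmeyer operator is
\begin{equation}\label{eq:M}
 M_{n,\rho}f(x)=\sum_{|\alpha|=n}
 \frac{\int fB_\alpha\,d\rho}{\int B_\alpha\,d\rho}\,B_\alpha(x),
 \qquad f\in L^1(\rho).
\end{equation}
Terms with zero denominator are left out. The corresponding $B_\alpha$ vanish on $\supp\rho$, so that $M_{n,\rho}1=1$ there. The words ``almost everywhere'' refer to $\rho$.

For the Lebesgue measure and the Jacobi weights these operators are classical (\cite{De,BX,Di}). They are then summation methods of orthogonal expansions, and they converge almost everywhere for every integrable function. This is proved in \cite{De} for the Lebesgue measure on the interval and in \cite{X} for the Jacobi weights on $T^d$; see also \cite{DX}. General measures were first considered by Berdysheva and Jetter \cite{BJ}. For them, uniform convergence is characterized in \cite{B1}, and convergence in $L^p(\rho)$, $1\le p<\infty$, holds with no condition on $\rho$ (\cite{Li,BL}). Pointwise convergence is known for bounded functions at their points of continuity in $\supp\rho$ (\cite{B2}), and at jumps when $d=1$ and both the function and the weight have bounded variation (\cite{Mo}). To our knowledge it has remained open whether $M_{n,\rho}f\to f$ almost everywhere for all $\rho$ and all $f\in L^1(\rho)$ and, if not, how much integrability is needed. This is the problem that we study.

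A first sufficient condition comes from martingale theory. Let $\rho(T^d)=1$, let $X$ have distribution $\rho$ and, given $X$, let $\xi_1,\xi_2,\dots$ be independent trials with outcome probabilities $X_0,\dots,X_d$. Then
$$
 M_{n,\rho}f(X)=E\big[\,E[f(X)\mid\xi_1,\dots,\xi_n]\mid X\big].
$$
Thus our problem is whether the Bayes estimator of $f$ is asymptotically unbiased at almost every value of the parameter. The inner martingale converges to $f(X)$ (\cite{Do}), and it has an integrable majorant if $f\in L\log L$. Rota's argument \cite{R} therefore gives almost everywhere convergence in $L\log L$.

It turns out that neither $L^1$ nor $L\log L$ is the right class. Put
$$
 \CL(u)=\log\log(e^e+u),\qquad \Phi_\gamma(u)=u\,\CL(u)^\gamma,\qquad u\ge0,
$$
and write $f\in L(\log\log L)^\gamma$ if $\int\Phi_\gamma(|f|)\,d\rho<\infty$. Our main result says that, for every $d$ and every $\rho$, the operators converge almost everywhere on
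$$
 L(\log\log L)^{3/2}
$$
(Theorem \ref{thm:ae}), and that this is best possible for each $d\ge4$: in any larger Orlicz class they diverge almost everywhere for a suitable $\rho$ and $f$ (Theorem \ref{thm:div}). Along lacunary sequences of degrees the exact class is $L\log\log L$ for each $d\ge2$. A measure that produces divergence has to be singular, since for an arbitrary weight function we prove convergence on all of $L^1$.

The answer is different in low dimensions. If $\gamma_d$ is the infimum of those $\gamma\ge0$ for which $L(\log\log L)^\gamma$ suffices for every measure on $T^d$, then we obtain
$$
 \gamma_1=0,\qquad \gamma_2=1,\qquad 1\le\gamma_3\le\tfrac32,\qquad
 \gamma_d=\tfrac32\quad(d\ge4),
$$
and the infimum is attained for $d=1$ and $d\ge4$. We do not determine $\gamma_3$, and we do not know whether the infimum is attained for $d=2$.

Section 2 contains a maximal inequality for kernels of Gaussian type, which is applied to the simplex in Section 3. The interval and the triangle are treated in Section 4, and the examples of divergence are constructed in Section 5.

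\section{Maximal function for kernels of Gaussian type}

\subsection{Background}
We write $B(x,r)$ for an open Euclidean ball, $\chi_E$ for the characteristic function of $E$, and $\|q\|$ for the total mass of a measure $q$. Let $K\subset U$ be closed subsets of $\RR^m$, let $\sigma$ be a Borel measure on $K$, and let $D$ be a continuous function on $K\times U$. We assume that there are constants $k\ge0$ and $A\ge1$ such that
\begin{equation}\label{eq:sigma}
 \sigma(B(z,r))\le Ar^k,\qquad z\in\RR^m,\quad r>0,
\end{equation}
and such that, for $y\in K$ and $z,w\in U$,
\begin{equation}\label{eq:D}
\begin{gathered}
 D(y,z)\ge\|y-z\|^2,\\
 |D(y,z)-D(y,w)|\le A\|z-w\|\big(\|y-z\|+\|z-w\|\big).
\end{gathered}
\end{equation}
The letters $C$ and $c$ stand for positive constants that can change between occurrences. In this section they depend on $m,k,A$ only. Summing over annuli, we get from \eqref{eq:sigma}
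\begin{equation}\label{eq:int}
 \beta^{k/2}\int_K e^{-\sqrt\beta\,\|y-z\|}\,d\sigma(y)\le C,
 \qquad \beta>0,\quad z\in\RR^m .
\end{equation}

\begin{defn}\label{def:P}
Let $\rho$ be a nonzero finite Borel measure on $U$. For $\beta>0$, $x\in U$ and $y\in K$ put
$$
 Z_\beta(y)=\int_U e^{-\beta D(y,w)}d\rho(w),\qquad
 F_\beta(x,y)=\frac{e^{-\beta D(y,x)}}{Z_\beta(y)},
$$
and for $f\ge0$ put
$$
 P_\beta f(x)=\beta^{k/2}\int_K F_\beta(x,y)
 \int_U e^{-\beta D(y,z)}f(z)\,d\rho(z)\,d\sigma(y).
$$
\end{defn}

The model case is $K=U=\RR^m$, $k=m$, $D(y,z)=\|y-z\|^2$, with $\sigma$ the Lebesgue measure. If $\rho$ is moreover the standard Gaussian measure, then $\pi^{-m/2}P_\beta$ is the Ornstein--Uhlenbeck semigroup up to a change of time, and its maximal function is of weak type $(1,1)$ (\cite{Mu,Sj}). Proposition \ref{prop:block} below shows that this fails for general $\rho$ when $m\ge2$.

\subsection{A single scale}
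Dilating all sets by $2^i$ and replacing $D(y,z)$ by $4^iD(2^{-i}y,2^{-i}z)$ preserves \eqref{eq:D} and turns $F_{4^i\beta}$ into $F_\beta$. So the results of this subsection, which concern
$$
 F^*(x,y)=\max_{1\le\beta\le4}F_\beta(x,y),
$$
apply to each range $4^i\le\beta\le4^{i+1}$, with all radii multiplied by $2^{-i}$.

\begin{lem}\label{lem:root}
For $y\in K$ and $0<a\le b$,
$$
 \int_{\{x:\,a\le F^*(x,y)\le b\}}F^*(x,y)\,d\rho(x)\le 3+\sqrt{3\log(b/a)} .
$$
\end{lem}

\begin{proof}
We suppress $y$. Let $H=D(y,\cdot)$ and $\psi(\beta)=\log Z_\beta$, a smooth function of $\beta>0$. Then
$$
 \partial_\beta F_\beta=-(H+\psi')F_\beta,\qquad \int F_\beta\,d\rho=1,\qquad
 \int(H+\psi')^2F_\beta\,d\rho=\psi'',
$$
so that $\int|\partial_\beta F_\beta|\,d\rho\le\sqrt{\psi''}$. The function $\vartheta=\beta\psi'-\psi$ satisfies $\vartheta'=\beta\psi''\ge\psi''\ge0$ on $[1,4]$. Hence $I=\{\beta\in[1,4]:a\le e^{\vartheta(\beta)}\le b\}$ is empty or an interval $[\beta_1,\beta_2]$, and $\int_I\psi''\le\log(b/a)$.

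Suppose that $a\le F^*(x)\le b$. If the maximum is attained at some $\beta\in(1,4)$, then $H(x)=-\psi'(\beta)$ and $F^*(x)=e^{\vartheta(\beta)}$, so that $\beta\in I$. In all cases, therefore,
$$
 F^*(x)\le F_1(x)+F_4(x)+F_{\beta_1}(x)+\int_I|\partial_\beta F_\beta(x)|\,d\beta,
$$
the last two terms being absent if $I$ is empty. Integrate in $x$ and use $\int_I\sqrt{\psi''}\le(3\int_I\psi'')^{1/2}$.
\end{proof}

\begin{lem}\label{lem:crude}
Let $q$ be a finite measure on $K$ and let $R\ge2$. There is a set $N\subset U$ with $\rho(N)\le C\|q\|$ such that
$$
 F^*(x,y)\,q(B(x,2R))\le CR^{2m},\qquad x\in U\setminus N,\quad\|x-y\|\le R.
$$
\end{lem}

\begin{proof}
If $\|x-y\|\le R$, then $D(y,w)\le D(y,x)+2A$ for $w\in U\cap B(x,1/R)$, and so $F^*(x,y)\rho(B(x,1/R))\le e^{8A}$. The inequality thus holds outside
$$
 N=\{x\in U:\rho(B(x,1/R))\le R^{-2m}q(B(x,2R))\}.
$$
Tile $\RR^m$ by cubes of diameter $1/(2R)$, and choose a point $x_Q\in N$ in each cube $Q$ that meets $N$. Then $\rho(Q)\le R^{-2m}q(B(x_Q,2R))$. No point lies in more than $CR^{2m}$ of the balls $B(x_Q,2R)$, which gives $\rho(N)\le C\|q\|$.
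\end{proof}

\begin{prop}\label{prop:single}
Let $q_R$, $R=2,3,\dots$, be finite measures on $K$. Then
$$
 \rho\Big\{x:\sum_R\int_{\|y-x\|\le R}F^*(x,y)\,dq_R(y)>C\Big\}
 \le C\sum_R\sqrt{\log R}\;\|q_R\| .
$$
\end{prop}

\begin{proof}
The function $v_R(y)=q_R(B(y,1))$ is positive $q_R$-almost everywhere. Covering by cubes of diameter $1/2$ shows that $\int_{\|y-x\|\le R}v_R^{-1}dq_R\le CR^m$. So the points $y$ with $F^*(x,y)v_R(y)<R^{-m-2}$ contribute at most $C\sum R^{-2}$ to the sum, for every $x$. By Lemma \ref{lem:crude}, if $x$ is outside a set of measure at most $C\sum\|q_R\|$, the remaining points satisfy
$$
 R^{-m-2}\le F^*(x,y)v_R(y)\le CR^{2m}.
$$
By Fubini's theorem and Lemma \ref{lem:root}, their contribution has $L^1(\rho)$ norm at most $C\sum\sqrt{\log R}\,\|q_R\|$. Now apply Chebyshev's inequality.
\end{proof}

\subsection{Maximal function}
Let $f\in L^1(\rho)$ be nonnegative and finite everywhere. For $z\in U$ let $R(z)$ be the least integer $R\ge2$ such that $f(z)\le e^{R^2/2}$. Then
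\begin{equation}\label{eq:R}
 \log R(z)\le C\CL(f(z)).
\end{equation}
The next proposition says that the mass of $f$ at $z$ matters at about $\log R(z)$ scales only. Its stopping rule is of the kind used in the Calder\'on--Zygmund decomposition for nondoubling measures (\cite{T}).

\begin{prop}\label{prop:reduce}
There are a set $\Omega$ with $\rho(\Omega)\le\int f\,d\rho$ and measures $q_{i,R}=\varphi_{i,R}\,\sigma$, $i\in\ZZ$, $R=2,3,\dots$, such that
\begin{gather}
 \sum_i\|q_{i,R}\|\le C\log R\int_{\{R(z)=R\}}f\,d\rho,\label{eq:mass}\\
 \varphi_{i,R}(y)\le e^{2^i\|y-y'\|}\varphi_{i,R}(y'),\qquad y,y'\in K,\label{eq:slow}
\end{gather}
and such that, for $x\in U\setminus\Omega$ and $4^i\le\beta\le4^{i+1}$,
\begin{equation}\label{eq:dom}
 P_\beta f(x)\le C+C\sum_R\int_{\|y-x\|\le2^{-i}R}F_\beta(x,y)\,dq_{i,R}(y).
\end{equation}
\end{prop}

\begin{proof}
Let $\nu=f\rho$. If $\|\nu\|\ge\|\rho\|$, take $\Omega=U$ and $q_{i,R}=0$. Otherwise the inequality $\nu(B(z,r))>\rho(B(z,3r))$ fails for large $r$. Let $r(z)$ be the largest integer power of $2$ for which it holds, and $r(z)=0$ if there is none. Put $\Omega=\bigcup_{z\in U}B(z,r(z))$. A compact subset of $\Omega$ is covered by finitely many of these balls, and hence by the triples of a disjoint subfamily. This gives $\rho(\Omega)\le\|\nu\|$.

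Fix $x\in U\setminus\Omega$, $y\in K$ and $\beta\in[4^i,4^{i+1}]$. Write $\tau=\beta^{-1/2}$ and $s(z)=\|y-z\|/\tau$. We split the integral over $z$ in Definition \ref{def:P} into three parts.

The first part is over $U_1=\{z:r(z)(1+s(z))\le\tau\}$. We claim that
\begin{equation}\label{eq:good}
 \int_{U_1}e^{-\beta D(y,z)}d\nu(z)\le CZ_\beta(y).
\end{equation}
For $j\ge0$ let $r_j$ be the power of $2$ in $(2^{-j}\tau,2^{1-j}\tau]$, and choose a maximal $r_j$-separated set $\{z_{j,l}\}_l$ in $\{z\in U_1:2^j\le1+s(z)<2^{j+1}\}$. The balls $B(z_{j,l},r_j)$ cover $U_1$. Since $r(z_{j,l})<r_j$,
$$
 \nu(B(z_{j,l},r_j))\le\rho(B(z_{j,l},3r_j)).
$$
If $w\in U\cap B(z_{j,l},3r_j)$, then $\beta|D(y,w)-D(y,z_{j,l})|\le48A$ by \eqref{eq:D}. Moreover $|s(w)-s(z_{j,l})|\le6$, so a given $w$ occurs for a bounded number of $j$, and for each $j$ it occurs for a bounded number of $l$. Summing over $j$ and $l$ proves \eqref{eq:good}.

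The second part is over $U_2=\{z:R(z)\tau\le\|x-y\|\}$. There $f(z)\le e^{\beta\|x-y\|^2/2}$, so the integral over $U_2$ is at most $e^{\beta\|x-y\|^2/2}Z_\beta(y)$. Since $F_\beta(x,y)Z_\beta(y)\le e^{-\beta\|x-y\|^2}$, it follows from \eqref{eq:int} that the first two parts contribute at most $C$ to $P_\beta f(x)$.

If $z\notin U_1\cup U_2$, then $\|x-y\|\le2^{-i}R(z)$ and, because $x\notin\Omega$,
$$
 \frac{\tau}{1+s(z)}<r(z)\le\|x-z\|\le R(z)(1+s(z))\tau .
$$
Hence $(1+s(z))^{-1}\le2\omega_i(z)$, where
$$
 \omega_i(z)=\min\Big\{1,\ 2^ir(z),\ \frac{R(z)}{2^ir(z)}\Big\},
$$
with $\omega_i(z)=0$ if $r(z)=0$. As $e^{-s^2}\le C(1+s)^{-1}e^{-s}$, we obtain $e^{-\beta D(y,z)}\le C\omega_i(z)e^{-2^i\|y-z\|}$. This proves \eqref{eq:dom} with
$$
 \varphi_{i,R}(y)=2^{ik}\int_{\{R(z)=R\}}e^{-2^i\|y-z\|}\omega_i(z)\,d\nu(z).
$$
Property \eqref{eq:slow} is clear, and \eqref{eq:mass} follows from \eqref{eq:int} and $\sum_i\omega_i(z)\le C\log R(z)$.
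\end{proof}

\begin{thm}\label{thm:max}
For $f\ge0$ and $\lambda>0$,
$$
 \rho\Big\{x:\sup_{\beta>0}P_\beta f(x)>\lambda\Big\}
 \le C\int_U\Phi_{3/2}(f/\lambda)\,d\rho .
$$
If $\beta$ is restricted to a set with at most $N_0$ points in each interval $[4^i,4^{i+1}]$, the right side can be replaced by $CN_0\int\Phi_1(f/\lambda)\,d\rho$.
\end{thm}

\begin{proof}
We may assume that $f\in L^1(\rho)$. By homogeneity and $\Phi_\gamma(2u)\le C\Phi_\gamma(u)$, it is enough to treat one large constant $\lambda$. Use \eqref{eq:dom} and apply Proposition \ref{prop:single} at each scale. The level set then has measure at most
$$
 \int f\,d\rho+C\sum_i\sum_R\sqrt{\log R}\,\|q_{i,R}\|
 \le C\int f(z)(\log R(z))^{3/2}d\rho(z),
$$
by \eqref{eq:mass}. The first assertion follows from \eqref{eq:R}. For the second, note that $\int F_\beta(x,y)\,d\rho(x)=1$. So the sum in \eqref{eq:dom}, added up over all admissible $\beta$, has $L^1(\rho)$ norm at most $N_0\sum_{i,R}\|q_{i,R}\|\le CN_0\int\Phi_1(f)\,d\rho$.
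\end{proof}

\section{Almost everywhere convergence on $T^d$}

\subsection{Localization}
As is done for the Jacobi weights (\cite{X}), we map the simplex into the unit sphere by $x\mapsto\sqrt x=(\sqrt{x_0},\dots,\sqrt{x_d})$. Put
$$
 h(x,z)=\|\sqrt x-\sqrt z\|,\qquad D(y,z)=\sum_{y_j>0}y_j\log\frac{y_j}{z_j}.
$$
Then $\|x-z\|\le2h(x,z)$, and $\log t\ge2(1-t^{-1/2})$ gives $D(y,z)\ge h(y,z)^2$. Consequently
\begin{equation}\label{eq:B}
 B_\alpha(z)=B_\alpha(y)e^{-nD(y,z)}\le e^{-nh(y,z)^2},\qquad y=\alpha/n .
\end{equation}
The kernel of $M_{n,\rho}$ with respect to $\rho$ is
\begin{equation}\label{eq:kernel}
 \CK_n(x,z)=\sum_{|\alpha|=n}\frac{B_\alpha(x)B_\alpha(z)}{\int B_\alpha\,d\rho}.
\end{equation}

\begin{lem}\label{lem:local}
Let $\eta>0$. The sum of those terms in \eqref{eq:kernel} for which $h(\alpha/n,x)\ge\eta$ or $h(\alpha/n,z)\ge\eta$ tends to zero as $n\to\infty$, uniformly for $x,z\in\supp\rho$.
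\end{lem}

\begin{proof}
Let $\delta=\eta^2/2$. Partition $T^d$ into the sets
$$
 E_a=\{z:\lfloor\delta^{-1}\log(1/z_j)\rfloor=a_j,\ 0\le j\le d\},
 \qquad a\in(\NN_0\cup\{\infty\})^{d+1},
$$
and call $a$ charged if $\rho(E_a)>0$. By Dickson's lemma, a subset of $\NN_0^r$ has finitely many minimal elements for the coordinatewise order. Applying it to each pattern of infinite entries, we find a finite set of charged indices $b$ such that every charged $a$ satisfies $a\ge b$ for one of them. If $z\in E_a$, $w\in E_b$ and $a\ge b$, then $z_j\le e^\delta w_j$ for all $j$, so that $B_\alpha(z)\le e^{\delta n}B_\alpha(w)$. Averaging over $w\in E_b$ gives
$$
 B_\alpha(z)\le C_{\rho,\delta}\,e^{\delta n}\int B_\alpha\,d\rho
$$
for almost every $z$, and by continuity for all $z\in\supp\rho$. Use this bound for one factor in \eqref{eq:kernel} and \eqref{eq:B} for the other. The sum is then at most $C_{\rho,\delta}(n+1)^de^{-\delta n}$.
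\end{proof}

In particular, $\CK_n(x,z)\to0$ uniformly for $x,z\in\supp\rho$ with $h(x,z)\ge2\eta$. Since $\CK_n\ge0$ and $\int\CK_n(x,z)\,d\rho(z)=1$, we get the following corollary, which for bounded $f$ is proved in \cite{B2}.

\begin{cor}\label{cor:cont}
If $f\in L^1(\rho)$ is continuous at $x\in\supp\rho$, then $M_{n,\rho}f(x)\to f(x)$.
\end{cor}

The measure can charge any face of the simplex, and we treat one face at a time. Fix a nonempty set $I\subset\{0,\dots,d\}$ and $0<\ve<1/(2d+2)$. Let $k=\#I-1$ and
\begin{gather*}
 U=\{z\in T^d:z_j\ge\ve,\ j\in I\},\qquad K=\{y\in U:y_j=0,\ j\notin I\},\\
 K_0=\{x\in K\cap\supp\rho:x_j\ge2\ve,\ j\in I\}.
\end{gather*}
The support of $\rho$ is a countable union of such sets $K_0$. We assume that $K_0$ is not empty, so that $\rho(U)>0$. Let $\sigma$ be the $k$-dimensional Lebesgue measure on the simplex $K$, a unit mass if $k=0$. In this section and the next, constants may depend on $d$ and $\ve$.

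After the map $x\mapsto\sqrt x$, these data satisfy the assumptions of Section 2 with $m=d+1$. Indeed, \eqref{eq:sigma} follows from $\|x-z\|\le2h(x,z)$. For $y\in K$, the number $D(y,z)$ is the value at $s=\sqrt z$ of
$$
 \sum_{j\in I}y_j\log(y_j/s_j^2)+\|s\|^2-1 .
$$
On the box given by $\sqrt\ve\le s_j\le1$ for $j\in I$ and $0\le s_j\le1$ for $j\notin I$, the $j$-th partial derivative of this function is bounded in modulus by $4\ve^{-1/2}|s_j-\sqrt{y_j}|$. This gives \eqref{eq:D}. From now on $F_\beta$ and $P_\beta$ are formed with these data and the restriction of $\rho$ to $U$, and the distance in Section 2 is $h$. On $K$ this distance is comparable to the Euclidean one. We denote by $P_\beta^\eta f(x)$ the part of $P_\beta f(x)$ in which $h(x,y)<\eta$.

\begin{prop}\label{prop:compare}
Let $0\le f\in L^1(\rho)$, $x\in K_0$ and $\eta>0$. Then
$$
 M_{n,\rho}f(x)\le CP_n^\eta f(x)+o(1),\qquad n\to\infty .
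$$
\end{prop}

\begin{proof}
We have $B_\alpha(x)=0$ unless $\alpha_j=0$ for $j\notin I$. By Lemma \ref{lem:local}, up to an error $o(1)$ we need only keep those $\alpha$ and $z$ for which $h(\alpha/n,x)$ and $h(\alpha/n,z)$ are less than $\min\{\eta/2,\ve/4\}$. Then $\alpha/n\in K$ and $z\in U$. By \eqref{eq:B}, the term with index $\alpha$ is at most $B_\alpha(\alpha/n)\Theta(\alpha/n)$, where
$$
 \Theta(y)=F_n(x,y)\int_Ue^{-nD(y,z)}f(z)\,d\rho(z).
$$
Stirling's formula gives $B_\alpha(\alpha/n)\le Cn^{-k/2}$. The function $D(y,z)$ is Lipschitz in $y\in K$, uniformly in $z\in U$. So $\Theta(\alpha/n)\le C\Theta(y)$ on the set $\{y\in K:\|y-\alpha/n\|\le1/n\}$. These sets have $\sigma$-measure at least $cn^{-k}$ and bounded overlap, and for large $n$ their points satisfy $h(x,y)<\eta$. Averaging over each of them and summing over $\alpha$ completes the proof.
\end{proof}

\subsection{Almost everywhere convergence}

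\begin{thm}\label{thm:ae}
Let $d\ge1$ and let $\rho$ be any finite measure on $T^d$. If $f\in L(\log\log L)^{3/2}$, then
$$
 \lim_{n\to\infty}M_{n,\rho}f(x)=f(x)\qquad\hbox{for almost every }x .
$$
If $f\in L\log\log L$, the same holds along every sequence $n_j$ with $\inf_j n_{j+1}/n_j>1$.
\end{thm}

\begin{proof}
Let $g$ be continuous. By Corollary \ref{cor:cont} and Proposition \ref{prop:compare},
$$
 \limsup_n|M_{n,\rho}f-f|\le C\sup_nP_n|f-g|+|f-g|\qquad\hbox{on }K_0 .
$$
By Theorem \ref{thm:max}, the subset of $K_0$ on which the left side exceeds $\lambda$ has measure at most $C\int\Phi_{3/2}(|f-g|/\lambda)\,d\rho$. Truncating $f$ and using Lusin's theorem, we can choose $g$ so that this is as small as we please. Hence convergence holds almost everywhere on each $K_0$. The second assertion follows in the same way from the second part of Theorem \ref{thm:max}.
\end{proof}

For a weight function no logarithm is needed. The following theorem extends the result of \cite{X} from the Jacobi weights to all weights.

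\begin{thm}\label{thm:weight}
If $d\rho=w\,dx$ and $f\in L^1(\rho)$, then $M_{n,\rho}f\to f$ almost everywhere. For a general $\rho$ and $f\in L^1(\rho)$, convergence holds almost everywhere with respect to the absolutely continuous part $w\,dx$ of $\rho$.
\end{thm}

\begin{proof}
Take $I=\{0,\dots,d\}$. Balls are taken for the distance $h$. By the differentiation theorem for measures, it is enough to consider $x\in K_0$ such that $w(x)>0$, $x$ is a Lebesgue point of $w$, and $g=|f-f(x)|$ satisfies $\int_{B(x,r)}g\,d\rho=o(r^d)$ as $r\to0$. The constants below depend on $x$.

Let $r=h(x,y)+n^{-1/2}$. If $r$ is small, the ball $B(y,r/(2\sqrt A))$ fills a fixed proportion of $B(x,2r)$, and so its $\rho$-measure is at least $cr^d\ge cn^{-d/2}$. Since $D(y,y)=0$, \eqref{eq:D} shows that $nD(y,\cdot)\le nr^2/4\le(nh(x,y)^2+1)/2$ on this ball. Thus, for some $\eta>0$ and all large $n$,
$$
 F_n(x,y)\le Cn^{d/2}e^{-nh(x,y)^2/2}\qquad\hbox{if }h(x,y)<\eta .
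$$
Using $h(x,y)^2+h(y,z)^2\ge h(x,z)^2/2$ and \eqref{eq:int}, we get
$$
 P_n^\eta g(x)\le Cn^{d/2}\int_Ue^{-nh(x,z)^2/4}g(z)\,d\rho(z).
$$
The right side tends to zero by the choice of $x$. As $|M_{n,\rho}f(x)-f(x)|\le M_{n,\rho}g(x)$, Proposition \ref{prop:compare} finishes the proof.
\end{proof}

\section{Maximal function and almost everywhere convergence on $T^1$ and $T^2$}

\subsection{The interval}
Identify $T^1$ with $[0,1]$ and write $B_j(z)=\binom njz^j(1-z)^{n-j}$. Let $\CM_\rho f(x)$ be the supremum of the $\rho$-averages of $|f|$ over the intervals of positive measure that contain $x$. This maximal function is of weak type $(1,1)$ with constant $2$ for every $\rho$, because a finite family of intervals has a subfamily with the same union that covers no point more than twice. The majorant in the next proof is modeled on the one that Muckenhoupt \cite{Mu} used for the Mehler kernel.

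\begin{thm}\label{thm:d1}
Let $d=1$ and $f\in L^1(\rho)$. Then $\sup_n|M_{n,\rho}f|\le3\CM_\rho f$ on $\supp\rho$, and $M_{n,\rho}f\to f$ almost everywhere.
\end{thm}

\begin{proof}
Fix $x\in\supp\rho$. We first show that $\CK_n(x,\cdot)$ is unimodal, that is, nondecreasing up to a point $z^*$ and nonincreasing after it. This is clear if $x=0$ or $x=1$. Otherwise $\CK_n(x,z)=\sum c_jB_j(z)$, where
$$
 \frac1{c_j}=\int\Big(\frac wx\Big)^j\Big(\frac{1-w}{1-x}\Big)^{n-j}d\rho(w)
$$
is a positive convex sequence. So the differences $c_{j+1}-c_j$ are first nonnegative and then nonpositive. Up to positive factors they are the coefficients of $(1-z)^{1-n}\partial_z\CK_n(x,z)$ as a polynomial in $z/(1-z)$, and unimodality follows from Descartes' rule of signs.

Let $J$ be the closed interval with end points $x$ and $z^*$. Each $B_j$ is unimodal, so $\int B_j\,d\rho\ge\rho(J)\min\{B_j(x),B_j(z^*)\}$. Hence
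$$
 \rho(J)\CK_n(x,z^*)\le\sum_j\max\{B_j(x),B_j(z^*)\}\le2 .
$$
Raise $\CK_n(x,\cdot)$ to the value $\CK_n(x,z^*)$ on $J$. The resulting function has integral at most $3$, and its nonempty superlevel sets are intervals that contain $x$. Integrating over the levels gives $|M_{n,\rho}f(x)|\le3\CM_\rho f(x)$. Convergence follows from Corollary \ref{cor:cont} and the density of the continuous functions.
\end{proof}

\subsection{The triangle}
For $d=2$ the factor $\sqrt{\log R}$ in Proposition \ref{prop:single} can be lowered to $\sqrt{\log\log R}$. The reason is that, on a large part of a plane convex set, the relevant affine functions are controlled by a measure of small total mass.

\begin{lem}\label{lem:plane}
Let $A\ge1$, $R\ge\max\{A,3\}$ and $J=\log R$. Let $S\subset\{y\in\RR^2:\|y\|\le R\}$ be compact and convex, and let $\varphi\ge0$ satisfy $\varphi(y)\le e^{A\|y-y'\|}\varphi(y')$ on $S$. Then there are a compact set $S'\subset S$ with $\int_{S'}\varphi\ge c\int_S\varphi$ and a measure $\pi$ on $S$ with $\|\pi\|\le CJ^3$ that have the following property. If
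\begin{equation}\label{eq:affine}
 \Delta(y)=\langle a,y\rangle-b,\qquad A^{-1}\|a\|^2\le b\le A\|a\|^2,
\end{equation}
and $\Delta\ge\theta\ge1$ at some point of $S'$, then $\int e^{t\Delta}d\pi\ge ce^{\theta/2}$ for $1\le t\le4$. The constants depend on $A$ only.
\end{lem}

\begin{proof}
We may assume that $S$ has positive area. Let $p_1,p_2$ be the end points of a diameter of $S$, and put $S'=S_0\cup S_1\cup S_2$, where
$$
 S_0=\{y:B(y,\tfrac1{12})\subset S\},\qquad S_l=p_l+\tfrac34(S-p_l),\quad l=1,2 .
$$

We first estimate $\int_{S'}\varphi$. Choose orthogonal coordinates $(u,v)$ in which $p_1=(0,0)$ and $p_2=(L,0)$. By symmetry it suffices to treat the upper part of $S$, which is $\{0\le u\le L,\ 0\le v\le\phi(u)\}$ with $\phi$ concave and $0\le\phi\le L$. If $u\le L/2$, concavity gives $\phi(4u/3)\ge\frac23\phi(u)$, so $(u,v)\in S_1$ for $0\le v\le\phi(u)/2$. If $u\ge L/2$, the same holds with $S_2$. The vertical slices with $\phi(u)\le1$ therefore contribute at most $C\int_{S'}\varphi$ to $\int_S\varphi$. A slice with $\phi(u)>1$ is a leg of a right triangle in $S$ whose other leg has length $\phi(u)/2$. Shrinking this triangle towards a point $y$ of the slice, we get a right triangle in $S$ with legs $1$ and $1/2$ that contains $y$. Its inradius exceeds $1/6$, so $S_0\cap B(y,2)$ contains a disk of radius $1/12$, and $\varphi(y)\le C\int_{S_0\cap B(y,2)}\varphi$. By Fubini's theorem, these slices also contribute at most $C\int_{S'}\varphi$.

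Next, let $\|p\|\le R$, $0<\eta\le1/4$ and $H_p(a)=\max_{y\in S}\langle a,y-p\rangle$. We claim that there is a set $Y(p,\eta)\subset S$ of at most $CJ/\eta$ points such that
\begin{equation}\label{eq:net}
 \max_{y\in Y(p,\eta)}\langle a,y-p\rangle\ge(1-\eta)H_p(a)
 \qquad\hbox{whenever }H_p(a)\ge\|a\|R^{-2}.
\end{equation}
By homogeneity we may take $a$ on one of the four sides of $[-1,1]^2$, say $a=(1,s)$ with $|s|\le1$. Then $R^{-2}\le H_p(a)\le3R$. Fix a number $\lambda$. For each $y\in S$, the set $\{s:\langle a,y-p\rangle\ge\lambda\}$ is empty or is a closed interval that contains $-1$ or $1$. By compactness there is a longest interval of each kind that occurs. So at most two points of $S$ account for all $s$ with $H_p(a)\ge\lambda$. Taking these points for the values $\lambda=3R(1-\eta)^j\ge(1-\eta)R^{-2}$, $j\ge1$, proves the claim.

Let $\pi$ be the sum of $R^{-2}$ times the Lebesgue measure on $S$ and the counting measure on
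$$
 \{p_1,p_2\}\cup Y(p_1,\tfrac14)\cup Y(p_2,\tfrac14)\cup Y(0,\eta),\qquad\eta=1/(4J^2).
$$
Then $\|\pi\|\le CJ^3$. Suppose that $\Delta(y)\ge\theta$ with $y\in S'$. As $0<\Delta(y)\le\|a\|R-\|a\|^2/A$, we have $\|a\|\le AR\le R^2$. There are three cases.

If $y\in S_l$ with $l=1$ or $2$, then $\theta\le\Delta(p_l)+\frac34H_{p_l}(a)$. Either $H_{p_l}(a)<1$ and $\Delta(p_l)\ge\theta-1$, or \eqref{eq:net} gives a point of $Y(p_l,\frac14)$ at which $\Delta\ge\theta$.

If $y\in S_0$ and $\|a\|\ge100J$, then $\Delta\ge\theta+2J$ on the disk of radius $1/48$ about $y+a/(24\|a\|)$. This disk lies in $S$, and it contributes at least $ce^\theta$ to the integral.

If $\|a\|<100J$, then $\eta b\le C$ and $H_0(a)\ge\theta+b\ge1$. By \eqref{eq:net} there is a point of $Y(0,\eta)$ at which $\Delta\ge(1-\eta)(\theta+b)-b\ge\theta/2-C$.

In each case $\int e^{t\Delta}d\pi\ge ce^{\theta/2}$.
\end{proof}

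We return to the notation of Section 3. The next proof is a second moment argument in the manner of C\'ordoba \cite{C}.

\begin{prop}\label{prop:plane}
Let $d=2$, $i\in\ZZ$ and $q=\varphi\sigma$, where $0\le\varphi(y)\le e^{2^ih(y,y')}\varphi(y')$ on $K$. There is $R_0=R_0(\ve)$ such that, for $R\ge R_0$ and $\lambda>0$,
$$
 \rho\Big\{x\in K:\sup_{4^i\le\beta\le4^{i+1}}
 \int_{h(x,y)\le2^{-i}R}F_\beta(x,y)\,dq(y)>\lambda\Big\}
 \le C\sqrt{\log\log R}\;\frac{\|q\|}\lambda .
$$
\end{prop}

\begin{proof}
We may take $\lambda=1$. Put $J=\log(2R)$, and let a star denote the maximum over $4^i\le\beta\le4^{i+1}$. The convex set $K_x=\{y\in K:2^i\|y-x\|\le2R\}$ contains the domain of integration, and $2^ih(x,y)\le CR$ on it. By Lemma \ref{lem:crude}, for $x$ outside a set of measure at most $C\|q\|$,
\begin{equation}\label{eq:top}
 F^*(x,y)\,q(K_x)\le CR^6,\qquad y\in K_x .
\end{equation}
Let $E$ be the part of the level set on which \eqref{eq:top} holds, and assume that $\rho(E)>0$. Divide $E$ into finitely many Borel sets on each of which $4^iD(y,\cdot)$ oscillates by at most $1$, for every $y\in K$. Moving the mass of each set to one of its points gives a measure $\mu$ on a finite set $X\subset E$, with $\|\mu\|=\rho(E)$. If $\widetilde F_\beta$ is formed with $\mu$ in place of $\rho$, then $F_\beta\le e^4\widetilde F_\beta$.

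For $x\in X$ choose $\beta_x=4^it_x$, $1\le t_x\le4$, with $\int_{K_x}F_{\beta_x}(x,y)\,dq(y)>1$. For $w\in U$ the function
$$
 \Delta_{x,w}(y)=4^i\big(D(y,x)-D(y,w)\big)=4^i\sum_{j\in I}y_j\log(w_j/x_j)
$$
is affine, and $1/F_{\beta_x}(x,y)=\int_Ue^{t_x\Delta_{x,w}(y)}d\rho(w)$. So the sets
$$
 S_{x,j}=\{y\in K_x:F_{\beta_x}(x,y)\ge2^j\},\qquad j\in\ZZ,\quad 2^j\ge\frac1{4q(K_x)},
$$
are compact and convex. By \eqref{eq:top}, at most $CJ$ of them are nonempty. The points at which $F_{\beta_x}(x,y)<1/(2q(K_x))$ contribute at most $1/2$ to the integral over $K_x$, whence $\sum_j2^jq(S_{x,j})\ge1/4$.

Suppose that $k=2$, and use $2^i(y-x)$ as the coordinate in the plane of $K$. For $w\in X$ the function $\Delta_{x,w}$ then has the form \eqref{eq:affine}, with a constant depending on $\ve$. Indeed, $b=4^iD(x,w)$ is comparable to $4^i\|x-w\|^2$, we have $\|a\|\le C2^i\|x-w\|$, and $\Delta_{x,w}(w)\ge0$ gives $2^i\|a\|\|x-w\|\ge b$. Let $S'_{x,j}$ and $\pi_{x,j}$ be given by Lemma \ref{lem:plane}. If $k\le1$, then $S_{x,j}$ is a segment or a point, and the conclusion of that lemma holds for all affine functions with $S'_{x,j}=S_{x,j}$ and $\pi_{x,j}$ the counting measure on the end points. In both cases there is a number $0<c_x\le C$ such that
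$$
 G_x=c_x\sum_j2^j\chi_{S'_{x,j}}\qquad\hbox{satisfies}\qquad
 \int G_x\,dq=1,\quad G_x\le C\widetilde F^*(x,\cdot).
$$
Put $\Lambda=\int G_x\,d\mu(x)$. Then $\int\Lambda\,dq=\rho(E)$ and, since $\Delta_{w,x}=-\Delta_{x,w}$,
$$
 \int\Lambda^2dq\le2\int\Big[\iint_{\{\Delta_{x,w}(y)\ge0\}}
 G_x(y)G_w(y)\,dq(y)\,d\mu(w)\Big]d\mu(x).
$$
We split the expression in brackets at $\Delta_{x,w}(y)=\theta:=8\log J$.

If $0\le\Delta_{x,w}(y)<\theta$, then $\widetilde F^*(x,y)\le\widetilde F^*(w,y)\le e^{4\theta}\widetilde F^*(x,y)$. Integrating first in $w$ and applying Lemma \ref{lem:root} to $\mu$, we see that this part is at most $C\sqrt\theta$.

Because $\int G_w\,dq=1$, the other part is at most $C\sum_j2^j\mu(X_j)$, where $X_j$ is the set of $w\in X$ such that $\Delta_{x,w}\ge\theta$ somewhere on $S'_{x,j}$. For $y\in S_{x,j}$,
$$
 \int e^{t_x\Delta_{x,w}(y)}d\mu(w)=1/\widetilde F_{\beta_x}(x,y)\le e^42^{-j}.
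$$
Integrating this against $\pi_{x,j}$ gives $e^{\theta/2}\mu(X_j)\le C2^{-j}J^3$. So this part is at most $CJ^4e^{-\theta/2}=C$.

By the Cauchy--Schwarz inequality, $\rho(E)^2\le\|q\|\int\Lambda^2dq\le C\sqrt\theta\,\|q\|\rho(E)$, which is the required estimate.
\end{proof}

\begin{thm}\label{thm:d2}
Let $d=2$ and $\Psi(u)=u\CL(u)\log(e\CL(u))$. If $\int\Psi(|f|)\,d\rho<\infty$, then $M_{n,\rho}f\to f$ almost everywhere. In particular, this holds if $f\in L(\log\log L)^\gamma$ for some $\gamma>1$.
\end{thm}

\begin{proof}
Let $f\ge0$ and let $q_{i,R}$ be as in Proposition \ref{prop:reduce}. Put $r_l=\exp\exp2^l$. For $R\ge2$ let $l(R)$ be the least $l\ge0$ with $r_l\ge\max\{R,R_0\}$, so that $2^{l(R)}\le C\CL(R)$. For each $i$ and $l$ apply Proposition \ref{prop:plane} to $\sum_{l(R)=l}q_{i,R}$, with $r_l$ in place of $R$ and $\lambda=2^{-l/2}$. Since $\sum2^{-l/2}<\infty$, it follows from \eqref{eq:dom}, \eqref{eq:mass} and \eqref{eq:R} that
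$$
 \rho\Big\{x\in K:\sup_\beta P_\beta f(x)>C\Big\}
 \le\int f\,d\rho+C\sum_{i,R}2^{l(R)}\|q_{i,R}\|\le C\int\Psi(f)\,d\rho .
$$
The proof of Theorem \ref{thm:ae} now applies with this inequality in place of Theorem \ref{thm:max}.
\end{proof}

\section{Almost everywhere divergence on $T^d$}

In this section we assume that
\begin{equation}\label{eq:cases}
 d\ge2\ \hbox{ and }\ \gamma=1,\qquad\hbox{or}\qquad d\ge4\ \hbox{ and }\ \gamma=3/2 .
\end{equation}
The constants $C$ and $c$ depend on $d$ only.

\subsection{Finite configurations for the Gaussian kernel}
Let $\phi_\beta(y)=(\beta/2\pi)^{d/2}e^{-\beta\|y\|^2/2}$. For a finitely supported probability measure $\mu$ on $\RR^d$ put
$$
 Q_{\beta,\mu}f(x)=\int_{\RR^d}\phi_\beta(y-x)\,
 \frac{\int\phi_\beta(y-z)f(z)\,d\mu(z)}{\int\phi_\beta(y-z)\,d\mu(z)}\,dy .
$$
This is $\pi^{-d/2}P_{\beta/2}$ in the model case of Section 2. We begin with a family of affine functions which, when $\gamma=3/2$, realizes the square root in Lemma \ref{lem:root}.

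\begin{lem}\label{lem:family}
Let $S\ge1$ be an integer and $N=2^{S^2}$. There are a finite set $V\subset\RR^{d-2}$, finitely many affine functions $\ell_\kappa$ on $\RR^{d-2}$, and numbers $m_\kappa\ge1/N$ and $t_\kappa\in[1,2]$, such that $\sum m_\kappa=S^{2\gamma-2}$ and, for every $\kappa$,
\begin{equation}\label{eq:family}
 \frac1{\#V}\sum_{v\in V}\frac1{\Sigma_\kappa(v)}\ge c,\qquad\hbox{where}\quad
 \Sigma_\kappa(v)=\sum_{\kappa'}m_{\kappa'}e^{t_\kappa(\ell_{\kappa'}(v)-\ell_\kappa(v))}.
\end{equation}
Moreover $\|\nabla\ell_\kappa\|\le1$, and $\|v\|\le5N^3$ and $|\ell_\kappa(v)|\le2N^2$ for $v\in V\cup\{0\}$. If $\gamma=1$, then $t_\kappa=1$.
\end{lem}

\begin{proof}
If $\gamma=1$, take $V=\{0\}$ and a single index, with $\ell_\kappa=0$ and $m_\kappa=t_\kappa=1$.

If $\gamma=3/2$, let $V$ consist of the points $v_j=3N(j,j^2,0,\dots,0)$, $1\le j\le N$. Put $N_s=2^{sS}$. The indices are the pairs $\kappa=(s,b)$ with $1\le s\le S$ and $b\in\{N_s,2N_s,\dots,N\}$. Let $m_\kappa=N_s/N$ and $t_\kappa=2S/(s+S)$, and let $\ell_\kappa$ be the affine function of the first two coordinates that satisfies, identically in $j$,
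$$
 \ell_\kappa(v_j)=-\frac{(j-b)^2}{N_s^2}-\frac{\log2}4(s+S)^2 .
$$
Each value of $s$ has total weight $1$, and the size conditions are immediate.

Fix $\kappa=(s,b)$ and let $g(s')=s'S-t_\kappa(s'+S)^2/4$. By the choice of $t_\kappa$, we have $g(s')=g(s)-t_\kappa(s'-s)^2/4$. Since $\sum_{l\in\ZZ}e^{-(u-l)^2}\le3$ for all real $u$,
$$
 \sum_{\kappa'}m_{\kappa'}e^{t_\kappa\ell_{\kappa'}(v_j)}
 \le\frac3N\sum_{s'}2^{g(s')}\le\frac CN\,2^{g(s)} .
$$
For the $N_s$ values of $j$ with $b-N_s<j\le b$ we have $e^{t_\kappa\ell_\kappa(v_j)}\ge e^{-2}2^{g(s)}/N_s$, and so $\Sigma_\kappa(v_j)\le CN_s/N$. This proves \eqref{eq:family}.
\end{proof}

We use one more coordinate to repeat this family at $S^2$ scales. The last coordinate turns affine functions into squared distances, by the familiar device that exhibits a power diagram as a section of a Voronoi diagram (see \cite{A} for these notions).

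\begin{prop}\label{prop:block}
There is $c_0>0$ with the following property. For every sufficiently small $\ve>0$ there is a probability measure $\mu$ on $\RR^d$, whose support is a disjoint union of finite sets $X$ and $Z$, such that $\mu(Z)=\ve$ and, for each $x\in X$,
$$
 Q_{\beta,\mu}\chi_Z(x)\ge c_0\,\ve\Big(\log\log\frac1\ve\Big)^\gamma
 \qquad\hbox{for some }\beta=\beta(x)\ge1 .
$$
If $\gamma=1$, then $\beta(x)$ is a power of $4$.
\end{prop}

\begin{proof}
Let $S$ be the largest integer such that $N=2^{S^2}$ satisfies $\ve\le\exp(-N^{27})$. Then $S$ is large and $S^2\ge c\log\log(1/\ve)$. Write $y=(y',u,y_d)\in\RR^{d-2}\times\RR\times\RR$. For $1\le i\le S^2$ define an affine function on $\RR^{d-1}$ by
$$
 L_{i,\kappa}(y',u)=4^{-i}\ell_\kappa(y')+N^5\big(u^2-(u-2^{-i})^2\big)
 =:\langle a_{i,\kappa},(y',u)\rangle-b_{i,\kappa}.
$$
Then $\|a_{i,\kappa}\|\le2N^5$ and $|b_{i,\kappa}|\le2N^5$. With $H=N^{12}$ put
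$$
 x_{i,\kappa}=(a_{i,\kappa},H_{i,\kappa}),\qquad
 H_{i,\kappa}=\big(H^2+2b_{i,\kappa}-\|a_{i,\kappa}\|^2\big)^{1/2}.
$$
Then $|H_{i,\kappa}-H|\le8N^{-2}$ and
\begin{equation}\label{eq:lift}
 -\tfrac12\|y-x_{i,\kappa}\|^2
 =L_{i,\kappa}(y',u)+H_{i,\kappa}y_d-\tfrac12(H^2+\|y\|^2).
\end{equation}
Let $X$ be the set of the points $x_{i,\kappa}$, let $Z=\{(v,0,0):v\in V\}$, and put
$$
 \mu=\frac{1-\ve}{S^{2\gamma}}\sum_{i,\kappa}m_\kappa\delta_{x_{i,\kappa}}
 +\frac\ve{\#V}\sum_{z\in Z}\delta_z .
$$

Fix $x=x_{i,\kappa}$ and let $\beta=4^it_\kappa$, so that $1\le\beta\le2N^2$. For $z=(v,0,0)\in Z$ the set
$$
 Y_z=\{y:\|y'-v\|\le2^{-i},\ |u-2^{-i}|\le2^{-i}/8,\ |y_d|\le2^{-i}\}
$$
satisfies $\int_{Y_z}\phi_\beta(y-z)\,dy\ge c$. Let $y\in Y_z$. We estimate the ratio $\phi_\beta(y-w)/\phi_\beta(y-x)$ for $w\in X\cup Z$. As $\beta|y_d|\le2N$, the terms with $y_d$ in \eqref{eq:lift} affect this ratio by a bounded factor only, when $w\in X$.

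If $w=x_{i,\kappa'}$, the ratio is at most $Ce^{t_\kappa(\ell_{\kappa'}(v)-\ell_\kappa(v))}$, because the gradients of the $\ell_\kappa$ are bounded by $1$. If $w=x_{i',\kappa'}$ with $i'\ne i$, then $(u-2^{-i'})^2-(u-2^{-i})^2\ge4^{-i}/8\ge N^{-2}/8$. Hence
$$
 L_{i',\kappa'}(y',u)-L_{i,\kappa}(y',u)\le4N^2+2-N^3/8\le-N^2,
$$
and the ratio is at most $Ce^{-N^2}$. If $w\in Z$, the ratio is at most $e^{\beta\|y-x\|^2/2}\le\exp(4N^{26})$, since $\|y-x\|\le2H$. Altogether,
$$
 \frac{\int\phi_\beta(y-w)\,d\mu(w)}{\phi_\beta(y-x)}
 \le C\frac{\Sigma_\kappa(v)}{S^{2\gamma}}+Ce^{-N^2}+\ve e^{4N^{26}}
 \le C\frac{\Sigma_\kappa(v)}{S^{2\gamma}},
$$
where the last step uses $\Sigma_\kappa(v)\ge m_\kappa\ge1/N$. Therefore, by \eqref{eq:family},
$$
 Q_{\beta,\mu}\chi_Z(x)\ge\frac\ve{\#V}\sum_{z\in Z}\int_{Y_z}
 \frac{\phi_\beta(y-z)\phi_\beta(y-x)}{\int\phi_\beta(y-w)\,d\mu(w)}\,dy
 \ge c\,\ve S^{2\gamma},
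$$
which proves the proposition.
\end{proof}

In particular, neither exponent in Theorem \ref{thm:max} can be lowered.

\subsection{Divergence on the simplex}
For $p$ in the interior of $T^d$, choose a linear map $A_p$ of $\RR^d$ onto $\{\xi\in\RR^{d+1}:\sum\xi_j=0\}$ such that $\sum_j(A_px)_j^2/p_j=\|x\|^2$. The next lemma is a form of the local asymptotic normality of the multinomial distribution.

\begin{lem}\label{lem:clt}
Let $\rho$ and $\mu$ be finitely supported probability measures, on the interior of $T^d$ and on $\RR^d$ respectively, and let $f$ be a function on $\supp\mu$. For small $\delta>0$ let $\rho_\delta$ be the image of $\rho\times\mu$ under $(p,x)\mapsto p+\delta A_px$, a map that is injective on the support, and put $f_\delta(p+\delta A_px)=f(x)$. If $\beta>0$ and $n=\lfloor\beta\delta^{-2}\rfloor$, then
$$
 \lim_{\delta\to0}M_{n,\rho_\delta}f_\delta(p+\delta A_px)=Q_{\beta,\mu}f(x),
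 \qquad p\in\supp\rho,\quad x\in\supp\mu .
$$
\end{lem}

\begin{proof}
The quantity under the limit is the expectation of $\int f_\delta B_\alpha\,d\rho_\delta/\int B_\alpha\,d\rho_\delta$, where $\alpha$ is multinomial with parameters $n$ and $p+\delta A_px$. This quotient is bounded by $\max|f|$. Write $\alpha/n=p+\delta A_py$. By the central limit theorem, the distribution of $y$ converges to the one with density $\phi_\beta(y-x)$. For $w\in\supp\mu$, Taylor's formula gives
\begin{align*}
 \log\frac{B_\alpha(p+\delta A_pw)}{B_\alpha(p)}
 &=n\sum_j\big(p_j+\delta(A_py)_j\big)\log\Big(1+\frac{\delta(A_pw)_j}{p_j}\Big)\\
 &=\beta\big(\langle y,w\rangle-\tfrac12\|w\|^2\big)+o(1),
\end{align*}
uniformly for bounded $y$. If $p'\in\supp\rho$ and $p'\ne p$, then $n^{-1}\log(B_\alpha(p'+\delta A_{p'}w)/B_\alpha(p))$ tends to $-D(p,p')<0$, again uniformly for bounded $y$. So the quotient converges, uniformly for bounded $y$, to the continuous function
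$$
 \int\phi_\beta(y-w)f(w)\,d\mu(w)\Big/\int\phi_\beta(y-w)\,d\mu(w),
$$
and the lemma follows.
\end{proof}

\begin{thm}\label{thm:div}
Assume \eqref{eq:cases}, and let $\Phi:[0,\infty)\to[0,\infty)$ satisfy
$$
 \liminf_{u\to\infty}\frac{\Phi(u)}{u(\log\log u)^\gamma}=0 .
$$
Then there are a probability measure $\rho$ on $T^d$ and a function $0\le f\in L^1(\rho)$ with $\int\Phi(f)\,d\rho<\infty$ such that
$$
 \limsup_{n\to\infty}M_{n,\rho}f(x)=\infty\qquad\hbox{for almost every }x .
$$
If $\gamma=1$, this holds with $n$ restricted to the powers of $4$.
\end{thm}

\begin{proof}
For $s=1,2,\dots$ choose $u_s$ so large that $\ve_s=s/\Phi_\gamma(u_s)$ is admissible in Proposition \ref{prop:block} and
\begin{equation}\label{eq:choice}
 \ve_s\big(1+u_s+\Phi(u_s)\big)\le2^{-s},\qquad\log\log(1/\ve_s)\ge\CL(u_s)/2 .
\end{equation}
This is possible by the assumption on $\Phi$. Let $\mu_s,X_s,Z_s,\beta_s(x)$ be given by that proposition. Then $Q_{\beta_s(x),\mu_s}(u_s\chi_{Z_s})(x)\ge c_0s/3$ for $x\in X_s$.

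Equip the compact space $\Omega=\prod_s(X_s\cup Z_s)$ with the measure $\PP=\prod_s\mu_s$, and put $f_s(\omega)=u_s\chi_{Z_s}(\omega_s)$. For a continuous map $p:\Omega\to T^d$ write, with the same convention as in \eqref{eq:M},
$$
 M_n[p]f_s(\omega)=\sum_{|\alpha|=n}
 \frac{\int f_s\,B_\alpha(p)\,d\PP}{\int B_\alpha(p)\,d\PP}\,B_\alpha(p(\omega)).
$$
We construct numbers $\eta_s>0$ and maps $p_s$ of $\Omega$ into the interior of $T^d$, where $p_s$ is an injective function of $(\omega_1,\dots,\omega_s)$. Let $p_0$ be the barycenter and $\eta_0=1$. Given $p_{s-1}$ and $\eta_{s-1}$, put
$$
 p_s(\omega)=p_{s-1}(\omega)+\delta_sA_{p_{s-1}(\omega)}\omega_s,\qquad
 n_s(x)=\lfloor\beta_s(x)\delta_s^{-2}\rfloor,\quad x\in X_s,
$$
where $\delta_s$ is a negative power of $2$. Take $\delta_s$ so small that $p_s$ has the required properties, that $\|p_s-p_{s-1}\|_\infty\le\eta_{s-1}/2$, and that
\begin{equation}\label{eq:large}
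 M_{n_s(\omega_s)}[p]f_s(\omega)>c_0s/4\qquad\hbox{whenever }\omega_s\in X_s
\end{equation}
holds for $p=p_s$. The last requirement can be met by Lemma \ref{lem:clt}, applied to the distribution of $p_{s-1}$ and to $\mu_s$. For $p=p_s$, \eqref{eq:large} consists of finitely many strict inequalities, and all denominators in them are positive. So there is $0<\eta_s\le\eta_{s-1}/2$ such that \eqref{eq:large} holds for every $p$ with $\|p-p_s\|_\infty\le\eta_s$. We also make $3\eta_s$ smaller than the least distance between distinct values of $p_s$.

The maps $p_s$ converge uniformly to a continuous map $p$, and $\|p-p_s\|_\infty\le\eta_s$ for all $s$. Thus $p$ is injective and satisfies \eqref{eq:large} for every $s$. Let $\rho$ be the image of $\PP$ under $p$. Since $\sum\ve_s<\infty$, almost every $\omega$ has $\omega_s\in X_s$ for all large $s$. For such $\omega$ define $f(p(\omega))=\max_sf_s(\omega)$, and let $f=0$ elsewhere. By \eqref{eq:choice},
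$$
 \int\big(f+\Phi(f)\big)\,d\rho\le\Phi(0)+\sum_s\ve_s\big(u_s+\Phi(u_s)\big)<\infty .
$$
Finally, $M_{n,\rho}f(p(\omega))\ge M_n[p]f_s(\omega)$ for all $n$ and $s$. By \eqref{eq:large}, the sequence $M_{n,\rho}f$ is therefore unbounded almost everywhere. If $\gamma=1$, all the degrees $n_s(x)$ are powers of $4$.
\end{proof}

\medskip\noindent
{\it Remark.} For $\gamma=3/2$ the construction needs two coordinates for the parabola in Lemma \ref{lem:family} and two more in Proposition \ref{prop:block}. Theorem \ref{thm:d2} shows that no such example exists for $d=2$. For $d=3$, our results leave the exact class between $L(\log\log L)^{3/2}$ and $L\log\log L$.

\begin{thebibliography}{99}

\bibitem{A}
F. Aurenhammer,
Power diagrams: properties, algorithms and applications,
\textit{SIAM J. Comput.} \textbf{16} (1987), 78--96.

\bibitem{B1}
E. E. Berdysheva,
Uniform convergence of Bernstein--Durrmeyer operators with respect to arbitrary measure,
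\textit{J. Math. Anal. Appl.} \textbf{394} (2012), 324--336.

\bibitem{B2}
E. E. Berdysheva,
Bernstein--Durrmeyer operators with respect to arbitrary measure, II: Pointwise convergence,
\textit{J. Math. Anal. Appl.} \textbf{418} (2014), 734--752.

\bibitem{BJ}
E. E. Berdysheva and K. Jetter,
Multivariate Bernstein--Durrmeyer operators with arbitrary weight functions,
\textit{J. Approx. Theory} \textbf{162} (2010), 576--598.

\bibitem{BL}
E. E. Berdysheva and B.-Z. Li,
On $L^p$-convergence of Bernstein--Durrmeyer operators with respect to arbitrary measure,
\textit{Publ. Inst. Math. (Beograd) (N.S.)} \textbf{96(110)} (2014), 23--29.

\bibitem{BX}
H. Berens and Y. Xu,
On Bernstein--Durrmeyer polynomials with Jacobi weights,
in \textit{Approximation Theory and Functional Analysis}, 25--46, Academic Press, 1991.

\bibitem{C}
A. C\'ordoba,
The Kakeya maximal function and the spherical summation multipliers,
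\textit{Amer. J. Math.} \textbf{99} (1977), 1--22.

\bibitem{DX}
F. Dai and Y. Xu,
Maximal function and multiplier theorem for weighted space on the unit sphere,
\textit{J. Funct. Anal.} \textbf{249} (2007), 477--504.

\bibitem{De}
M. M. Derriennic,
Sur l'approximation de fonctions int\'egrables sur $[0,1]$ par des polyn\^omes de Bernstein modifi\'es,
\textit{J. Approx. Theory} \textbf{31} (1981), 325--343.

\bibitem{Di}
Z. Ditzian,
Multidimensional Jacobi-type Bernstein--Durrmeyer operators,
\textit{Acta Sci. Math. (Szeged)} \textbf{60} (1995), 225--243.

\bibitem{Do}
J. L. Doob,
Application of the theory of martingales,
in \textit{Le Calcul des Probabilit\'es et ses Applications}, 23--27, CNRS, Paris, 1949.

\bibitem{Li}
B.-Z. Li,
Approximation by multivariate Bernstein--Durrmeyer operators and learning rates of least-squares regularized regression with multivariate polynomial kernels,
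\textit{J. Approx. Theory} \textbf{173} (2013), 33--55.

\bibitem{Mo}
M. T. Mowzer,
Convergence in distribution of the Bernstein--Durrmeyer kernel and pointwise convergence of a generalised operator for functions of bounded variation,
arXiv:2303.11061.

\bibitem{Mu}
B. Muckenhoupt,
Poisson integrals for Hermite and Laguerre expansions,
\textit{Trans. Amer. Math. Soc.} \textbf{139} (1969), 231--242.

\bibitem{R}
G.-C. Rota,
An ``Alternierende Verfahren'' for general positive operators,
\textit{Bull. Amer. Math. Soc.} \textbf{68} (1962), 95--102.

\bibitem{Sj}
P. Sj\"ogren,
On the maximal function for the Mehler kernel,
in \textit{Harmonic Analysis (Cortona, 1982)}, 73--82, Lecture Notes in Math. \textbf{992}, Springer, 1983.

\bibitem{T}
X. Tolsa,
A proof of the weak $(1,1)$ inequality for singular integrals with non doubling measures based on a Calder\'on--Zygmund decomposition,
\textit{Publ. Mat.} \textbf{45} (2001), 163--174.

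\bibitem{X}
Y. Xu,
Almost everywhere convergence of orthogonal expansions of several variables,
\textit{Constr. Approx.} \textbf{22} (2005), 67--93.

\end{thebibliography}

\end{document}
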